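\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cTr}{\mathcal{T}r}
\newcommand{\fq}{\B{F}_q}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Spec}{\operatorname{Spec}}
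\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ram}{\operatorname{ram}}

\begin{document}

\title[A criterion for Deligne's trace formula]
{A necessary and sufficient condition for Deligne's trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which correspondences over a finite field satisfy the trace formula
conjectured by Deligne, and proven by Fujiwara and Varshavsky under additional assumptions,
for all large powers of Frobenius. We also bound the required power by an intrinsic invariant
of the correspondence. This bound needs no compactification, is at most Varshavsky's, and is
attained in every dimension. The proof uses the rescaling of valuations on a Berkovich space
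over a trivially valued field.
\end{abstract}
\maketitle

\section*{Introduction}

Let $c=(c_1,c_2):C\to X\times X$ be a correspondence over an algebraically closed field,
$\cF$ an $\ell$-adic complex on $X$, and $u:c_{2!}c_1^*\cF\to\cF$ a morphism. Assume that
$\cF$ vanishes outside an open subset $U\subset X$ over which $c_1$ is proper. Then $u$ acts
on $R\Gm_c(X,\cF)$, and one would like to compute the trace of this action as the sum of the
traces $\Tr(u_y)$ on the stalks at the fixed points $y$ of $c$ lying over $U$.

In general such a formula is false. Deligne conjectured that when $U=X$, the map $c_2$ is
quasi-finite and $c$ is defined over $\fq$, it becomes true once $c_1$ is composed with $\Fr^n$ for
large $n$. Pink \cite{Pi} deduced this from resolution of singularities, and Fujiwara \cite{Fu}
proved it in general. Varshavsky \cite{Va1,Va2} extended the theorem to every $U$ such that $c_2$
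is quasi-finite over $U$ and $X\sm U$ is ``locally $c$-invariant''. He showed that it suffices for
$q^n$ to exceed the ramification of $c_2$ on a suitable compactification.

To our knowledge, this has remained the strongest form of the theorem. Later work concerns
local terms at transversal fixed points \cite{Va4}, estimates for the number of fixed points when
$c_1$ is not proper \cite{Va3,Sh,SV}, which go back to Hrushovski \cite{Hr}, and analogs for
rigid spaces \cite{Mi,AY}.

In this paper we find the exact hypothesis. We prove that the formula holds for all large $n$ and
all $\cF$ and $u$ \emph{if and only if} there is no subvariety $S\subset c_1^{-1}(U)$ with
\[
c_2(S)\subset\ov{c_1(S)}\quad\text{and}\quad\dim \ov{c_2(S)}<\dim S.
\]
In particular, if $c_2$ is quasi-finite, then no invariance assumption is needed.

We also sharpen the bound on $n$. Call $\la>0$ an \emph{exponent} of $c$ if $c_2(w)=\la\cdot c_1(w)$ for
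a real valuation $w$ on a subvariety of $C$ such that $c_1(w)$ is non-trivial and is centered at a closed
point of $U$ or at infinity. Under the above hypothesis there are only finitely many exponents, and
the formula holds as soon as $q^n$ exceeds all of them. As a consequence, when $U$ is affine it suffices
that $q^n>\delta^{\dim U}$, where $\delta$ is the degree of $c(C)\cap(U\times U)$.

As in the earlier proofs, we compactify, apply the Lefschetz--Verdier formula, and show that
certain local terms vanish. However, without an invariance assumption no power of Frobenius need make the
correspondence contracting near the boundary. Instead we use that Frobenius multiplies valuations by $q$,
and that valuations can be multiplied by any real number $t\geq1$. This moves the diagonal into the
locus where the sheaf is zero, and our assumptions say that it does not cross the correspondence on the way.
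For the converse we construct sheaves violating the formula by induction on the dimension, using
theorems of Hrushovski and de Jong.

Several ingredients have predecessors. Non-archimedean geometry was brought into the
subject by Fujiwara. Deformation by dilations is classical in the Lefschetz theory of real varieties
(\cite{GM}, \cite[\S9.6]{KS}), and a version with $\B{G}_m$ acting on a normal cone appears in \cite{Va4}.
Our deformation interpolates the partial Frobenius used in \cite{Sh}. Exponents are eigenvalues of
eigenvaluations in the sense of Favre and Jonsson \cite{FJ}, and the algebraicity of such eigenvalues is a
familiar phenomenon in dynamics (see \cite{DF,AX}).

\section*{Notation and conventions}

Schemes are separated and of finite type over a field $k$, which is either finite or algebraically
closed. A variety is an integral scheme. Points are scheme-theoretic. For a point $\xi$ we write
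$\ov{\xi}$ for its closure and put $\dim\xi:=\dim\ov{\xi}$. The ideal of a closed subset $Z$, with its
reduced structure, is $\cI_Z$.

Sheaves appear only when $k$ is algebraically closed. The prime $\ell$ is invertible in $k$, and $\La\neq0$ is a
finite commutative ring killed by a power of $\ell$, or a finite extension of $\B{Z}_\ell$ or
$\B{Q}_\ell$. We work in the categories $D^b_{ctf}(X,\La)$, and all functors are derived. We write $K_X$ for
the dualizing complex, $\B{D}$ for Verdier duality, and $\Dt$ for the diagonal embedding.

We fix an algebraic closure $\B{F}$ of $\fq$. Objects over $\fq$ carry a subscript $0$, which is dropped after
base change to $\B{F}$.

\section{Formulation of the result}

\subsection{Preliminaries on correspondences}

\begin{Def}
A \emph{correspondence} is a morphism $c=(c_1,c_2):C\to X\times X$. A \emph{$c$-morphism} of
$\cF\in D^b_{ctf}(X,\La)$ is a morphism $u:c_{2!}c_1^*\cF\to\cF$. An \emph{admissible pair} $(c,U)$ consists of
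a correspondence and an open subset $U\subset X$ such that $c_1:c_1^{-1}(U)\to U$ is proper.
\end{Def}

\begin{Emp}
{\bf The global term.} If $(c,U)$ is admissible and $\cF|_{X\sm U}=0$, then a $c$-morphism $u$ of $\cF$ induces
an endomorphism $R\Gm_c(u)$ of $R\Gm_c(X,\cF)=R\Gm_c(U,\cF)$, namely
\[
R\Gm_c(U,\cF)\to R\Gm_c(c_1^{-1}(U),c_1^*\cF)=R\Gm_c(X,c_{2!}c_1^*\cF)\overset{u}{\to}R\Gm_c(X,\cF).
\]
\end{Emp}

\begin{Emp}
{\bf Naive local terms.} Put $\Fix(c):=c^{-1}(\Dt(X))$, let $c':\Fix(c)\to X$ be the projection, and put
$\Fix_U(c):=c'^{-1}(U)$. Let $y\in\Fix(c)$ be a closed point at which $c_2$ is quasi-finite, and let $x=c'(y)$.
Then $(c_1^*\cF)_y=\cF_x$ is a direct summand of $(c_{2!}c_1^*\cF)_x=R\Gm_c(c_2^{-1}(x),c_1^*\cF)$. Thus $u$ induces
an endomorphism $u_y$ of $\cF_x$.
\end{Emp}

\begin{Def}\label{D:del}
An admissible pair $(c,U)$ over an algebraically closed field \emph{satisfies Deligne's formula} if

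(i) the set $\Fix_U(c)$ is finite, and $c_2$ is quasi-finite at each of its points;

(ii) for every $\cF\in D^b_{ctf}(X,\La)$ with $\cF|_{X\sm U}=0$ and every $c$-morphism $u$ of $\cF$,
\begin{equation}\label{Eq:del}
\Tr(R\Gm_c(u))=\sum_{y\in\Fix_U(c)}\Tr(u_y).
\end{equation}
Condition (i) just says that the right hand side of \eqref{Eq:del} is defined.
\end{Def}

\begin{Emp}
{\bf Frobenius twists.} Let $(c_0,U_0)$ be an admissible pair over $\fq$, and let $\Fr:X\to X$ be the
geometric Frobenius. For $n\geq0$ put $c_1^{(n)}:=\Fr^n\circ c_1$ and $c^{(n)}:=(c_1^{(n)},c_2)$. The pair
$(c^{(n)},U)$ is again admissible.
\end{Emp}

\subsection{Collapsing points and exponents}

\begin{Emp}\label{E:val}
{\bf Valuations.} Let $X^{\an}$ be the set of pairs consisting of a point $\xi\in X$ and a valuation
$v:k(\xi)^\times\to\B{R}$ which is trivial on $k$. We denote such a pair by $v$ and put $\supp(v):=\xi$.
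The group $\B{R}_{>0}$ acts on $X^{\an}$ by $v\mapsto tv$. A morphism $f:X\to Y$ induces an equivariant map
$f:X^{\an}\to Y^{\an}$, which is surjective if $f$ is.

If $\Spec k(\xi)\to X$ extends to the valuation ring of $v$, the image $z(v)\in\ov{\xi}$ of the closed point is
the \emph{center} of $v$ on $X$. In this case, for a coherent ideal $\cI$ we let $v(\cI)\in[0,\infty]$ be the
minimum of $v$ on the stalk $\cI_{z(v)}$. For a closed subset $Z$, we have $v(\cI_Z)>0$ if and only if
$z(v)\in Z$, and $v(\cI_Z)=\infty$ if and only if $\supp(v)\in Z$.
\end{Emp}

\begin{Def}\label{D:exp}
Let $(c,U)$ be an admissible pair over $k$.

a) A point $\xi\in c_1^{-1}(U)$ is \emph{collapsing} if $c_2(\xi)\in\ov{c_1(\xi)}$ and
$\dim c_2(\xi)<\dim\xi$.

b) A real number $\la>0$ is an \emph{exponent} of $(c,U)$ if there exist $w\in C^{\an}$ and a non-trivial
valuation $v\in U^{\an}$ such that
\[
c_1(w)=v,\qquad c_2(w)=\la v,
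\]
and either $v$ has no center on $U$, or its center is a closed point of $U$.

c) We write $\rho(c,U)$ for the supremum of the exponents, and put $\rho(c,U):=0$ if there are none.
\end{Def}

\begin{Emp}
{\bf Example.} If $c_2$ is quasi-finite on $c_1^{-1}(U)$, there are no collapsing points. For instance,
let $X=\B{A}^2$ with coordinates $s,t$, let $C=U=\{t\neq0\}$, and let $c_1$ be the inclusion. For
$c_2(s,t)=(t,st)$ there are no collapsing points, although $X\sm U$ is not locally $c$-invariant at the origin
(see \ref{E:old}). For $c_2(s,t)=(t,0)$ the generic point of $C$ is collapsing.
\end{Emp}

\subsection{Main theorem}

\begin{Not}\label{N:deg}
The \emph{degree} of a closed subset of $\B{A}^N$ is the sum of the degrees of its geometric irreducible
components. Given an admissible pair $(c,U)$, choose a finite cover of $U$ by affine open subsets $V$, each with a
closed embedding $V\subset\B{A}^N$. The sets $c(C)\cap(V\times V)$ are closed in $\B{A}^{2N}$. Let
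$\delta\geq1$ be an integer bounding their degrees.
\end{Not}

\begin{Thm}\label{T:main}
Let $(c_0,U_0)$ be an admissible pair over $\fq$, and put $d:=\dim U_0$.

a) Assume that $(c_0,U_0)$ has no collapsing points. Then each of its exponents is a root of a non-zero
polynomial of degree at most $d$ with integer coefficients of absolute value at most $\delta^d$. In particular,
there are finitely many exponents, and $\rho(c_0,U_0)<\delta^d+1$.

b) Under the same assumption, $(c^{(n)},U)$ satisfies Deligne's formula for every $n\geq0$ such that
\[
q^n>\rho(c_0,U_0),
\]
and in particular whenever $q^n>\delta^d$.

c) Conversely, assume that $(c_0,U_0)$ has a collapsing point. Then for all $n$ in an infinite arithmetic
progression, $(c^{(n)},U)$ does not satisfy Deligne's formula. If $c_2$ is quasi-finite over $U$, then for each
of these $n$ there exist $\cF$ with $\cF|_{X\sm U}=0$ and a $c^{(n)}$-morphism $u$ of $\cF$ such that
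$\Tr(R\Gm_c(u))=1$, while all $u_y$ are zero.
\end{Thm}

\subsection{Comparison with the known bound, and sharpness}

\begin{Emp}\label{E:old}
{\bf Varshavsky's assumptions.} A closed subset $Z\subset X$ is \emph{locally $c$-invariant} if each of its
points has an open neighborhood $V\subset X$ with $c_2^{-1}(Z\cap V)\cap c_1^{-1}(V)\subset c_1^{-1}(Z)$.
For a correspondence over $\fq$ the neighborhoods are taken over $\fq$, as in \cite[1.9]{Va3}, so that the
condition survives twisting. For a closed subset $T\subset X$, let $\ram(c_2,T)$ be the least $m\geq1$ such that
$\cI_T\mathcal{O}_C$, formed using $c_2$, contains the $m$-th power of its radical.

The constant in \cite[Thm. 1.2.2]{Va1} is the right hand side of \eqref{Eq:ram} below, computed on a suitable
compactification. Since compactifying does not change $\rho$ (see \ref{E:comp}), the next lemma shows that
Theorem \ref{T:main} contains that result.
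\end{Emp}

\begin{Lem}
Let $(c,U)$ be an admissible pair over $k$ such that $c_2$ is quasi-finite over $U$ and $Z:=X\sm U$ is
locally $c$-invariant. Then there are no collapsing points. If $X$ and $C$ are proper, then
\begin{equation}\label{Eq:ram}
\rho(c,U)\leq\max\nolimits_T\ram(c_2,T),
\end{equation}
where $T$ runs over $Z$ and the closed points of $U$.
\end{Lem}

\begin{proof}
If $\xi$ is collapsing, then $c_2(\xi)\in Z$ by quasi-finiteness. Every neighborhood of $c_2(\xi)$ contains
$c_1(\xi)$, so local invariance gives $c_1(\xi)\in Z$, which is a contradiction.

Let $\la,w,v$ be as in Definition \ref{D:exp} b). Both $c_1$ and $c_2$ map $z(w)$ to $z(v)$. Put $T:=Z$ if
$z(v)\in Z$, and $T:=\{z(v)\}$ otherwise. In both cases $c_2^{-1}(T)\subset c_1^{-1}(T)$ as sets near $z(w)$.
So, with $m=\ram(c_2,T)$, the pullback of $\cI_T^m$ by $c_1$ lies in the pullback of $\cI_T$ by $c_2$ near $z(w)$.
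Applying $w$, we get $m\,v(\cI_T)\geq\la\,v(\cI_T)$. As $0<v(\cI_T)<\infty$, this gives $\la\leq m$.
\end{proof}

In the following examples $\La=\B{Q}_\ell$ and $U=X$.

\begin{Emp}\label{E:torus}
{\bf Tori.} Let $X_0=C_0=\B{G}_m^d$ and $c_0=(\Id,A)$, where $A$ is an integer matrix with determinant prime to
$q$. The exponents other than $1$ are the positive real eigenvalues of $A$ other than $1$. Indeed, a valuation
with a closed center can only give $\la=1$, because $A$ is \'etale. For a valuation without a center, the values
of the coordinates form an eigenvector. Conversely, an eigenvector defines a monomial valuation.

For example, if $A$ has no real eigenvalue greater than $1$, then Deligne's formula holds for all $n\geq1$,
however large $A$ is.

For $n\geq1$, $\cF=\B{Q}_\ell$ and $u$ the trace morphism, the two sides of \eqref{Eq:del} for $c^{(n)}$ are
$\det(q^n-A)$ and $|\det(q^n-A)|$. Take $A$ with characteristic polynomial $T^d-N$, where $N>1$ is prime to $q$.
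Then $\rho=N^{1/d}$, and for $n\geq1$ Deligne's formula holds if and only if $q^n>\rho$. Thus the bound of
Theorem \ref{T:main} b) is attained in every dimension.
\end{Emp}

\begin{Emp}\label{E:curve}
{\bf Curves.} We will deduce Theorem \ref{T:main} b) from a statement without Frobenius (Theorem
\ref{T:untw}): over an algebraically closed field, Deligne's formula holds if there are no collapsing points and
all exponents are less than $1$. For curves this has a converse.

Let $X$ and $C$ be smooth connected curves, with $c_1$ finite and $c_2$ non-constant. Extend $c$ to a
correspondence $\ov{c}$ of smooth proper curves, and let $e_i(y)$ be the ramification index of $\ov{c}_i$ at $y$.
The exponents are the ratios $e_2(y)/e_1(y)$ at the closed points $y\in\Fix(\ov{c})$. Suppose that none of them
equals $1$, so that $y$ has multiplicity $\min(e_1(y),e_2(y))$ in $\Fix(\ov{c})$. For $\cF=\B{Q}_\ell$ and $u$ the
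trace morphism, the classical Lefschetz formula for $\ov{c}$ shows that the two sides of \eqref{Eq:del} differ by
\[
\sum_{y\in\Fix(\ov{c})}\bigl(\min(e_1(y),e_2(y))-e_2(y)\bigr).
\]
Hence Deligne's formula holds if and only if all exponents are less than $1$.

For $c_0(t)=(t^a,t^b)$ on $\B{G}_m$, with $0<a<b$ prime to $q$, we have $\rho=b/a$, whereas the bound
\eqref{Eq:ram} computed on $\B{P}^1$ is $b$.
\end{Emp}

\begin{Rem}
The inequality $q^n>\rho$ is not necessary for every individual pair and every $n$. For example, multiply the
last correspondence by the diagonal of a proper curve without $\B{F}_{q^n}$-points. Then $\rho\geq b/a$, but both
sides of \eqref{Eq:del} vanish for $c^{(n)}$. We do not determine for which $n$ with $q^n\leq\rho$ the formula holds.
\end{Rem}

\section{Proof of the Main Theorem}

\subsection{Trace maps and local terms}

We recall what we need from \cite{Va1}. Complete proofs are given in \cite{Va2}; see also \cite{Il}.

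\begin{Emp}\label{E:tr}
{\bf Trace maps.} Let $\epsilon:\B{D}\cF\boxtimes\cF\to\Dt_*K_X$ be adjoint to the evaluation map. There are
canonical isomorphisms
\begin{gather*}
\Hom(c_{2!}c_1^*\cF,\cF)\cong H^0(C,c^!(\B{D}\cF\boxtimes\cF)),\\
H^0(C,c^!\Dt_*K_X)\cong H^0(\Fix(c),K_{\Fix(c)}).
\end{gather*}
Thus $\epsilon$ sends a $c$-morphism $u$ to a class $\cTr_c(u)\in H^0(\Fix(c),K_{\Fix(c)})$. If
$\beta\subset\Fix(c)$ is open and is proper over $k$, the \emph{local term} $LT_\beta(u)\in\La$ is the integral
of $\cTr_c(u)|_\beta$. It does not change if $c$ is replaced by its restriction
$c|_V:c^{-1}(V\times V)\to V\times V$ to an open subset $V\supset c'(\beta)$.
\end{Emp}

\begin{Emp}\label{E:prop}
{\bf Properties.} a) Let $b:B\to Y\times Y$ be a second correspondence, and let $f:X\to Y$ and $g:C\to B$ be proper
morphisms with $b_ig=fc_i$. A $c$-morphism $u$ of $\cF$ has a push-forward
\[
b_{2!}b_1^*f_!\cF\to b_{2!}g_!c_1^*\cF=f_!c_{2!}c_1^*\cF\to f_!\cF,
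\]
whose image under $\cTr_b$ is the push-forward of $\cTr_c(u)$ \cite[Prop. 2.2.4]{Va1}. If all the schemes are proper,
then $u$ and its push-forward induce the same endomorphism of $R\Gm_c(X,\cF)$.

b) (Lefschetz--Verdier formula, \cite[Cor. 2.2.5]{Va1}.) If $X$ and $C$ are proper, then
$\Tr(R\Gm_c(u))=LT_{\Fix(c)}(u)$.

c) Let $x\in X$ be a closed point such that the set $c_2^{-1}(x)$ is finite and equals $\beta:=c'^{-1}(x)$, and
assume that $\beta$ is open in $\Fix(c)$. Let $j$ be the inclusion of $X\sm\{x\}$. For every $c$-morphism $u$ of
$\cF$ there is a $c$-morphism $u'$ of $j_!j^*\cF$ such that
\[
LT_\beta(u)=\sum_{y\in\beta}\Tr(u_y)+LT_\beta(u').
\]
This is the additivity of trace maps \cite[Prop. 3.1.2]{Va1}, combined with a) and \cite[2.3.7]{Va1}.
\end{Emp}

\begin{Emp}\label{E:comp}
{\bf Reduction to the proper case.} Let $(c,U)$ be an admissible pair over $k$. Extend $c|_{c_1^{-1}(U)}$ to a
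correspondence $\ov{c}:\ov{C}\to\ov{X}\times\ov{X}$, where $\ov{X}$ and $\ov{C}$ are proper and contain $X$ and
$c_1^{-1}(U)$ as dense open subsets. Since $c_1$ is proper over $U$, we have $\ov{c}_1^{-1}(U)=c_1^{-1}(U)$.
Hence $(c,U)$ and $(\ov{c},U)$ have the same collapsing points, exponents and fixed points over $U$.

If $\cF|_{X\sm U}=0$ and $j:X\to\ov{X}$ is the inclusion, then
$\ov{c}_{2!}\ov{c}_1^*j_!\cF=j_!c_{2!}c_1^*\cF$. So $j_!$ identifies $c$-morphisms of $\cF$ with
$\ov{c}$-morphisms of $j_!\cF$, and this preserves $R\Gm_c(u)$ and the $u_y$. Over $\fq$ the same applies to all twists.
Therefore in proving or disproving Deligne's formula we may assume that $X$ and $C$ are proper.
\end{Emp}

\subsection{Non-expanding correspondences}

In this subsection $k$ is algebraically closed, of any characteristic.

\begin{Def}\label{D:nonexp}
A correspondence $c$ is \emph{non-expanding near} a closed subset $Z\subset X$ if the following holds. For every
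$w\in C^{\an}$ such that $v:=c_1(w)$ has support outside $Z$ and has a center in $Z$,

(i) $c_2(w)\neq\la v$ for all real $\la\geq1$;

(ii) $\supp(c_2(w))\notin\ov{z(v)}$.
\end{Def}

Condition (ii) plays the role of (i) for $\la=\infty$. A correspondence which is contracting near $Z$ in the sense of
\cite[Def. 2.4.1]{Va1} is non-expanding, because then $c_2(w)(\cI_Z)<v(\cI_Z)<\infty$. Our notion does not require
$Z$ to be invariant. The next theorem is the key step, and is proven in Section \ref{S:loc}.

\begin{Thm}\label{T:van}
Let $c:C\to X\times X$ be a proper morphism, and let $Z\subset X$ be a closed subset which is proper over $k$.
Assume that $c$ is non-expanding near $Z$.

a) The set $\beta:=c'^{-1}(Z)$ is open in $\Fix(c)$.

b) If $\La$ is finite and $\cF|_Z=0$, then $LT_\beta(u)=0$ for every $c$-morphism $u$ of $\cF$.
\end{Thm}

\begin{Thm}\label{T:untw}
Let $(c,U)$ be an admissible pair without collapsing points, all of whose exponents are less than $1$.
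Then $(c,U)$ satisfies Deligne's formula.
\end{Thm}

\begin{proof}
By \ref{E:comp} we may assume that $X$ and $C$ are proper. We may also assume that $\La$ is finite. Indeed, for
rational coefficients a non-zero multiple of $u$ is defined on an integral model of $\cF$ vanishing outside $U$, and for
integral coefficients \eqref{Eq:del} can be checked modulo powers of $\ell$.

Let $Z$ be either $X\sm U$ or a closed point of $U$. We claim that $c$ is non-expanding near $Z$. Let $w$ and $v$
be as in Definition \ref{D:nonexp}. Then $v$ is non-trivial, lies in $U^{\an}$, and has either no center or a closed
center on $U$. So (i) follows from the assumption on exponents. If (ii) fails, then $\xi:=\supp(w)$ satisfies
$c_2(\xi)\in\ov{z(v)}\subsetneq\ov{c_1(\xi)}$. Hence $\dim c_2(\xi)<\dim c_1(\xi)\leq\dim\xi$, and $\xi$ is collapsing.
This proves the claim.

Let $x\in U$ be a closed point, and let $\xi$ be a generic point of $c_2^{-1}(x)$. If $x\in\ov{c_1(\xi)}$, then
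$c_1(\xi)\in U$. Since $\xi$ is not collapsing, it is then a closed point, and $c_1(\xi)=x$. Removing from $U$ the
sets $\ov{c_1(\xi)}$ for the other generic points, we get an open neighborhood $V$ of $x$ such that
$c_2^{-1}(x)\cap c_1^{-1}(V)$ is finite and equals $c'^{-1}(x)$. By Theorem \ref{T:van} a), this set is open in
$\Fix(c)$. Condition (i) of Definition \ref{D:del} follows.

By \ref{E:prop} b), $\Tr(R\Gm_c(u))$ is the sum of the local terms at $c'^{-1}(X\sm U)$ and at the finitely many
non-empty sets $c'^{-1}(x)$ with $x\in U$. The first is zero by Theorem \ref{T:van} b). By \ref{E:prop} c) and
Theorem \ref{T:van} b), applied to $c|_V$ and $Z=\{x\}$, the local term at $c'^{-1}(x)$ equals
$\sum_{y\in c'^{-1}(x)}\Tr(u_y)$.
\end{proof}

\subsection{Finiteness of the set of exponents}

\begin{Prop}\label{P:fin}
Let $(c,U)$ be an admissible pair over $k$ without collapsing points, let $d=\dim U$, and let $\delta$ be as in
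Notation \ref{N:deg}. Then every exponent $\la$ satisfies an equation $\sum_{i=0}^dm_i\la^i=0$, where the $m_i$ are
integers, not all zero, with $|m_i|\leq\delta^d$.
\end{Prop}

\begin{proof}
Let $w$ and $v$ be as in Definition \ref{D:exp} b). Put $\xi:=\supp(w)$ and
$\eta:=\supp(v)=c_1(\xi)=c_2(\xi)$. Choose a member $V\subset\B{A}^N$ of the cover which contains the center of $v$ on $U$ if
there is one, and contains $\eta$ in any case.

We first choose a coordinate $\phi$ of $\B{A}^N$ and a separable polynomial $P\in k[T]$ such that
$\gamma:=v(P(\phi))$ is finite and non-zero. If $v$ has no center, then $v(\phi)<0$ for some $\phi$, and we take $P=T$.
If the center is a closed point $x$, we let $P$ be the minimal polynomial of $\phi(x)$. Then $\gamma>0$ for every
$\phi$, and $\gamma<\infty$ for some $\phi$, since otherwise $\eta$ would be closed and $v$ trivial.

Put $\Gm:=c(C)\cap(V\times V)$, and let $\Gm^0\subset\Gm$ be the open subset where the second projection is
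quasi-finite. Then $c(\xi)\in\Gm^0$. Otherwise $c(\xi)$ lies on a positive-dimensional component of the fiber over
$\eta$. A point $\xi'\in C$ above the generic point of this component satisfies
$c_2(\xi')=\eta\in\ov{c_1(\xi')}$ and $\dim\xi'>\dim\eta$, so it is collapsing.

Let $Q\subset V^{d+1}$ be the locus of $(x_0,\dots,x_d)$ with $(x_{i-1},x_i)\in\Gm^0$ for all $i$. It is
quasi-finite over the last factor, so $\dim Q\leq d$. It is open in an intersection of $d$ closed subsets of
$\B{A}^{N(d+1)}$ of degree at most $\delta$. By B\'ezout's inequality \cite[Ex. 12.3.1]{Ful}, its closure has degree at most
$\delta^d$. Its image under a linear map to $\B{A}^{d+1}$ therefore lies in a hypersurface of degree at most
$\delta^d$. So there is a non-zero $R\in\ov{k}[T_0,\dots,T_d]$ of degree at most $\delta^d$ with
$R(\phi(x_0),\dots,\phi(x_d))=0$ on $Q_{\ov{k}}$.

We have $c_1(\la^{i-1}w)=\la^{i-1}v$ and $c_2(\la^{i-1}w)=\la^iv$. Any two real-valued extensions of a valued
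field embed into a common one. By induction on $i$ we obtain a real-valued field $(K,\mathrm{val})$ containing
$\ov{k}$ and a point $(x_0,\dots,x_d)\in Q(K)$ such that $x_i$ induces $\la^iv$. As $P$ is separable and
$\mathrm{val}$ is trivial on $\ov{k}$, there are roots $a_i\in\ov{k}$ of $P$ with
\[
\mathrm{val}(\phi(x_i)-a_i)=\la^i\gamma.
\]
Expand $R$ in monomials in the $T_i-a_i$. Since $R$ vanishes at $(\phi(x_i))_i$, two distinct monomials occurring in it
have the same valuation there. Subtracting their multidegrees gives the required $m_i$.
\end{proof}

\subsection{Construction of morphisms of trace one}

In this subsection $k=\B{F}$. A finite diagram of schemes over $\B{F}$ has a model over a finite field, and any two
models agree over a larger one. So $\Fr^n$ is defined on such a diagram, and commutes with its arrows, for all
\emph{sufficiently divisible} $n$, that is, for all positive multiples of some integer.

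\begin{Emp}\label{E:cite}
{\bf Two geometric results.} a) (Hrushovski \cite[Cor. 1.2]{Hr}; see \cite[Thm. 0.1]{Va3}.) If $c$ is a
correspondence of varieties such that $c_1$ and $c_2$ are dominant, then $\Fix(c^{(n)})\neq\emptyset$ for all sufficiently
divisible $n$.

b) (de Jong \cite[Thm. 2.4]{dJ}.) Let $S\to D$ be a surjective morphism of proper varieties with
$\dim S=\dim D+1$. Then there exist alterations $S_1\to S$ and $B\to D$ and a $D$-morphism $f:S_1\to B$ which is a
semistable curve with smooth generic fiber. In particular, $f$ is smooth outside a closed subset of codimension at least two.
\end{Emp}

\begin{Prop}\label{P:one}
Let $c:S\to Y\times Y$ be a correspondence of proper varieties with $c_1$ surjective, and let $V\subset Y$ be a
non-empty open subset. For all sufficiently divisible $n$ there exist $\cF\in D^b_{ctf}(Y,\La)$ with
$\cF|_{Y\sm V}=0$ and a $c^{(n)}$-morphism $u$ of $\cF$ such that $\Tr(R\Gm_c(u))=1$. If $c_2$ is surjective, then
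$\cF$ can be taken to be the skyscraper sheaf $\La_x$ at a closed point $x\in V$.
\end{Prop}

\begin{proof}
If $c_2$ is surjective, then by \ref{E:cite} a) applied to $c|_V$ there is a closed point $y\in\Fix(c^{(n)})$ above
some $x\in V$. We let $u$ be the push-forward of the identity of $\La$ from the correspondence
$\{y\}\to\{x\}\times\{x\}$. This covers the case $\dim Y=0$. We now assume that $c_2$ is not surjective, and use induction on
$d=\dim Y$.

\emph{Step 1: preparation.} By \ref{E:prop} a), we may replace $c$ by a correspondence of proper varieties mapping to it,
and $V$ by its preimage. Passing to a subvariety of $S$, we may thus assume that $\dim S=d$.

Let $\wt{Y}$ be the blow-up of $Y$ along $Y':=c_2(S)$, and let $D$ be a component of the exceptional divisor which maps onto $Y'$.
As $\dim D<\dim S$, the embedding $\B{F}(Y')\subset\B{F}(S)$ extends to an embedding of $\B{F}(D)$ into a finite extension of
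$\B{F}(S)$. So after an alteration of $S$ both $c_1$ and $c_2$ lift to $\wt{Y}$, the second with image $D$. Replacing $Y$ by
$\wt{Y}$ and using \ref{E:cite} b), we may assume that
\[
c_2=h\circ f,\qquad S\overset{f}{\longrightarrow}B\overset{h}{\longrightarrow}Y,
\]
where $h$ is an alteration of a subvariety $D\subset Y$ of dimension $d-1$, and $f$ is a semistable curve with smooth
generic fiber.

Choose a component $E$ of $c_1^{-1}(D)$ mapping onto $D$. Then choose a reduced irreducible component $S'$ of
$E\times_{c_1,D,h}B$ mapping onto $E$. Both have dimension $d-1$. Let $e:S'\to S$ and $b_1:S'\to B$ be the projections,
and put $b_2:=fe$. Then $b_1$ is surjective, and $hb_1=c_1e$.

The proposition applies to $b=(b_1,b_2)$ and any non-empty open $V'\subset B$. For sufficiently divisible $n$ it gives
a complex $\cH$ on $B$ vanishing outside $V'$ and a $b^{(n)}$-morphism $u'$ of $\cH$ with $\Tr(R\Gm_c(u'))=1$.
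By adjunction we view $u'$ as a morphism
\[
\cG:=e_!b_1^{(n)*}\cH\to f^!\cH.
\]

\emph{Step 2: lifting of $u'$.} Put $W:=S\sm c_1^{-1}(V)$, and consider the distinguished triangle
$\cM\to f^!\cH\to\cN$, in which $\cM$ and $\cN$ are the extensions by zero of the restrictions of $f^!\cH$ to $S\sm W$
and to $W$. We claim that $\Hom(\cG,\cN)=0$ for a suitable choice of $V'$, independent of $n$.

Suppose that $b_2$ is surjective. Choose $V'$ so that over it $f$ is smooth, and $f|_W$ and $b_1$ are finite. Take
$\cH=\La_x$. Then $\cG$ is a finite direct sum of skyscraper sheaves $\La_s$, and $\cN$ is a finite direct sum of complexes
isomorphic to $\La_s[2]$. The claim follows.

Suppose that $b_2$ is not surjective, that is, $f(E)\neq B$. Let $S^0\subset S$ be the complement of the non-smooth locus of
$f$ and of the components of $W$ other than $E$. Since $E$ is a divisor, it meets $S^0$. For dimension reasons, the set
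\[
V':=B\sm\bigl(f(E)\cup b_1(e^{-1}(S\sm S^0))\bigr)
\]
is non-empty. With this choice $\cG$ vanishes outside $S^0$. On $S^0$ we have $f^!\cH\cong f^*\cH(1)[2]$, which vanishes
along $E\supset W\cap S^0$. Thus $\cN|_{S^0}=0$, and the claim follows again.

Consequently $u'$ lifts to a morphism $\cG\to\cM$.

\emph{Step 3: construction of $u$.} Put $\cF:=c^{(n)}_{1*}\cM$. It vanishes outside $V$. The lift gives a morphism
\[
\sigma:h_*\cH\to h_*b^{(n)}_{1*}b_1^{(n)*}\cH=c^{(n)}_{1*}\cG\to\cF,
\]
and $\cM\to f^!\cH$ gives a morphism $\tau:c_{2!}\cM=h_*f_!\cM\to h_*\cH$. Define $u$ as the composition
\[
c_{2!}c_1^{(n)*}\cF\to c_{2!}\cM\overset{\tau}{\longrightarrow}h_*\cH\overset{\sigma}{\longrightarrow}\cF.
\]
Identify both $R\Gm(Y,\cF)$ and $R\Gm(Y,c_{2!}\cM)$ with $R\Gm(S,\cM)$. Then the first arrow induces the identity, so
$R\Gm_c(u)=R\Gm(\sigma)\circ R\Gm(\tau)$. The composition in the opposite order is
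\[
R\Gm(B,\cH)\to R\Gm(S,\cG)\to R\Gm(S,\cM)\to R\Gm(S,f^!\cH)\to R\Gm(B,\cH),
\]
which is $R\Gm_c(u')$. Hence $\Tr(R\Gm_c(u))=\Tr(R\Gm_c(u'))=1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{Emp}
{\bf Proof of a).} The first assertion is Proposition \ref{P:fin}. The inequality $\rho(c_0,U_0)<\delta^d+1$ then follows from
Cauchy's bound for the roots of a polynomial.
\end{Emp}

\begin{Emp}
{\bf Proof of b).} The morphism $\Fr$ lies over the $q$-th power Frobenius of $X_0$, which fixes every point and multiplies
every valuation by $q$. The projections $X\to X_0$ and $C\to C_0$ are integral. So they preserve the dimension of a point, the
non-triviality of a valuation, and the existence or non-existence of a center.

It follows that a collapsing point of $(c^{(n)},U)$ would map to a collapsing point of $(c_0,U_0)$. It also follows that if $\la$ is
an exponent of $(c^{(n)},U)$, then $q^n\la$ is an exponent of $(c_0,U_0)$. Hence Theorem \ref{T:untw} applies when
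$q^n>\rho(c_0,U_0)$. By a), this inequality holds if $q^n>\delta^d$.
\end{Emp}

\begin{Emp}
{\bf Proof of c).} By \ref{E:comp} we may assume that $X$ and $C$ are proper. Let $\xi_0$ be a collapsing point, and let
$S\subset C$ be a geometric irreducible component of $\ov{\xi_0}$. Frobenius permutes transitively the geometric components of the
closure of $c_1(\xi_0)$. Hence there is $m\geq0$ such that $c_2(S)\subset Y:=c_1^{(m)}(S)$. Thus $c^{(m)}$ restricts to a
correspondence $S\to Y\times Y$. Note that $Y$ meets $U$. Let $n$ be such that $n-m$ is sufficiently divisible.

Suppose that $c_2(S)=Y$. Then $\dim S>\dim Y$, so $c_2$ is not quasi-finite at any point of $S$. In particular, this case does not occur
if $c_2$ is quasi-finite over $U$. By \ref{E:cite} a), $S$ contains a point of $\Fix_U(c^{(n)})$. So condition (i) of
Definition \ref{D:del} fails.

Suppose that $c_2(S)\neq Y$. Apply Proposition \ref{P:one} with $V:=(Y\cap U)\sm c_2(S)$, and push the result forward to $X$. We get $\cF$
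vanishing outside $V$ and a $c^{(n)}$-morphism $u$ with $\Tr(R\Gm_c(u))=1$. Let $y$ be a fixed point at which $u_y$ is defined. If
$y\notin S$, then $u_y=0$, because $u$ factors through restriction to $S$. If $y\in S$, then $\cF_{c_2(y)}=0$. So either
condition (i) of Definition \ref{D:del} fails, or the two sides of \eqref{Eq:del} are $1$ and $0$.
\end{Emp}

\section{Local terms for non-expanding correspondences}\label{S:loc}

It remains to prove Theorem \ref{T:van}. From now on $k$ is algebraically closed and $\La$ is finite.

\subsection{Berkovich spaces}

\begin{Not}
Give $k$ the trivial absolute value, which is allowed throughout \cite{Be}. Then the set $X^{\an}$ of \ref{E:val} underlies a
$k$-analytic space, and $(X\times Y)^{\an}=X^{\an}\times Y^{\an}$ as analytic spaces. The topological space $|X^{\an}|$ is Hausdorff, and
$\B{R}_{>0}$ acts on it continuously. If $X$ is proper, then $|X^{\an}|$ is compact and the functions $v\mapsto v(\cI)$ are continuous.

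We write $\cF^{\an}$ for the pullback of $\cF$ to the \'etale site of $X^{\an}$, and $\pi$ for the morphism from this site to $|X^{\an}|$. For an
\'etale complex $\cL$ and a closed subset $A\subset|X^{\an}|$, put $\cL_A:=\cL\otimes\pi^*\La_A$, where $\La_A$ is the constant sheaf on $A$
extended by zero. The natural map $\cL\to\cL_A$ is an isomorphism on stalks at points of $A$, and the other stalks of $\cL_A$ are zero.
\end{Not}

\begin{Emp}\label{E:ber}
{\bf Results of Berkovich.} Below, $\cL$ denotes a bounded complex of \'etale sheaves of $\La$-modules, not necessarily constructible, and
$\widehat{\kappa}(v)$ is the completion of $k(\supp(v))$ with respect to $v$.

a) (\cite[Thm. 7.5.1]{Be}.) For $\cF\in D^b_{ctf}(X,\La)$ we have $R\Gm(X,\cF)\cong R\Gm(X^{\an},\cF^{\an})$. Applying this also to an open
subset, we get the same for cohomology with supports in a closed subscheme.

b) (\cite[Prop. 4.2.4]{Be}.) The stalk of $R^i\pi_*\cL$ at $v$ is the Galois cohomology group $H^i(\widehat{\kappa}(v),\cL_v)$.

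c) (\cite[Thm. 5.3.1]{Be}.) Let $X$ be proper, and let $p:X^{\an}\times X^{\an}\to X^{\an}$ be the first projection. The geometric stalk of
$p_*\cL=p_!\cL$ at $v$ is the cohomology of $\cL$ on the geometric fiber $X^{\an}\widehat{\otimes}K$, where $K$ is the completed algebraic closure of
$\widehat{\kappa}(v)$.

d) (\cite[Thm. 7.6.1]{Be}.) For $\cL$ on $X^{\an}$ and $K$ as in c), pullback gives an isomorphism
$R\Gm(X^{\an},\cL)\cong R\Gm(X^{\an}\widehat{\otimes}K,\cL)$.
\end{Emp}

\begin{Lem}\label{L:const}
Let $\cF\in D^b_{ctf}(X,\La)$ and $v\in X^{\an}$, and define $o:\B{R}_{>0}\to|X^{\an}|$ by $o(t)=tv$. Then the sheaves
$o^*R^i\pi_*\cF^{\an}$ are constant.
\end{Lem}

\begin{proof}
Let $\kappa^h$ be the henselization of $k(\supp(v))$ with respect to $v$. The fields $\kappa^h\subset\widehat{\kappa}(v)$ have the same absolute
Galois group, and they do not change when $v$ is rescaled. So by \ref{E:ber} b) every stalk of our sheaf is identified with
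$G:=H^i(\Spec\kappa^h,\cF)$. We have to show that for each $\alpha\in G$ the family of germs $t\mapsto\alpha$ is a section.

Consider the \'etale morphisms $X'\to X$ equipped with a lift of $\Spec\kappa^h\to X$. Their limit is the spectrum of a henselian local ring
with residue field $\kappa^h$. Hence $\alpha$ comes from a class $\alpha'\in H^i(X',\cF)$ for one of them. The lift defines a point
$v'\in X'^{\an}$ above $v$ with $\widehat{\kappa}(tv')=\widehat{\kappa}(tv)$ for all $t$. Put $o'(t)=tv'$. By \ref{E:ber} b), the natural map
\[
o^*R^i\pi_*\cF^{\an}\to o'^*R^i\pi_*(\cF|_{X'})^{\an}
\]
is an isomorphism. The class $\alpha'$ defines a global section of the target, whose germ at every $t$ is $\alpha$.
\end{proof}

\subsection{Deformation of the diagonal}

In this subsection $X$ is proper.

\begin{Not}\label{N:P}
Let $P\subset|X^{\an}|\times|X^{\an}|$ be the closure of the set
\[
\{(v,tv)\,|\,v\in X^{\an},\ t\geq1\},
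\]
and let $\wt{P}$ be its preimage in $|X^{\an}\times X^{\an}|$. This is a closed subset containing $\Dt(X^{\an})$. Put
$P_v:=\{v'\,|\,(v,v')\in P\}$. For a closed subset $Z\subset X$, let
$\Omega_Z:=\{v\in X^{\an}\,|\,v(\cI_Z)>0\}$. It is an open neighborhood of $Z^{\an}$.
\end{Not}

\begin{Lem}\label{L:P}
If $(v,v')\in P$, then either $v'=tv$ for some real $t\geq1$, or $\supp(v')\in\ov{z(v)}$.
\end{Lem}

\begin{proof}
Write $(v,v')$ as the limit of a net $(v_i,t_iv_i)$. Passing to a subnet, we may assume that $t_i\to t\in[1,\infty]$. If $t<\infty$, then
$v'=tv$. If $t=\infty$, let $\cI$ be the ideal of $\ov{z(v)}$. Then $v_i(\cI)\to v(\cI)>0$, and therefore
$v'(\cI)=\lim t_iv_i(\cI)=\infty$.
\end{proof}

\begin{Prop}\label{P:acyc}
Let $\cF,\cG\in D^b_{ctf}(X,\La)$, and assume that $\cF|_Z=0$. Then $p_*\bigl((\cG\boxtimes\cF)^{\an}_{\wt{P}}\bigr)$ vanishes on $\Omega_Z$.
\end{Prop}

\begin{proof}
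Let $v\in\Omega_Z$. On the geometric fiber of $p$ at $v$, the complex $(\cG\boxtimes\cF)^{\an}_{\wt{P}}$ is the tensor product of a geometric stalk of $\cG$,
which is a perfect complex of $\La$-modules, with the pullback of $\cF^{\an}_{P_v}$. By \ref{E:ber} c) and d), it suffices to show that
$R\Gm(X^{\an},\cF^{\an}_{P_v})=0$.

By \ref{E:ber} b), the complex $\pi_*(\cF^{\an}_{P_v})$ vanishes outside the compact set $P_v$, agrees with $\pi_*\cF^{\an}$ on $P_v$, and vanishes on
$Z^{\an}$. Therefore
\[
R\Gm(X^{\an},\cF^{\an}_{P_v})=R\Gm_c(P_v\sm Z^{\an},\pi_*\cF^{\an}).
\]
Since $z(v)\in Z$, Lemma \ref{L:P} shows that $P_v\sm Z^{\an}$ is empty if $v\in Z^{\an}$, and equals $\{tv\,|\,t\geq1\}$ otherwise. In the second
case $v'\mapsto v'(\cI_Z)/v(\cI_Z)$ is a homeomorphism of this set onto $[1,\infty)$. By Lemma \ref{L:const}, the cohomology sheaves of
$\pi_*\cF^{\an}$ are constant on it. A constant sheaf on $[1,\infty)$ has no compactly supported cohomology, so the assertion follows.
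\end{proof}

\subsection{Proof of Theorem \ref{T:van}}

\begin{Emp}
{\bf Proof of a).} If $\beta$ is not open, then $\Fix(c)$ contains an irreducible curve which meets $\beta$ and is not contained in it. A branch of this
curve at a point of $\beta$ defines $w\in C^{\an}$ such that $c_1(w)=c_2(w)$ has support outside $Z$ and center in $Z$. This contradicts
condition (i) of Definition \ref{D:nonexp} for $\la=1$.
\end{Emp}

\begin{Emp}
{\bf Proof of b).} The map $C^{\an}\to c(C)^{\an}$ is surjective, so the inclusion of $c(C)$ into $X\times X$ is also non-expanding near $Z$. By
\ref{E:prop} a), we may thus assume that $c$ is a closed embedding. Put $\cM:=\B{D}\cF\boxtimes\cF$. By \ref{E:tr}, we can view $u$ as a class in
$H^0_C(X\times X,\cM)$, and $\cTr_c(u)$ is its image
\[
\epsilon(u)\in H^0_C(X\times X,\Dt_*K_X)=H^0_{\Fix(c)}(X,K_X).
\]
Choose a compactification $\ov{X}$ of $X$. Since $Z$ is proper, it is closed in $\ov{X}$. Extending $\cF$ by zero, we extend $\cM$ and $\epsilon$ to
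$\ov{X}\times\ov{X}$. Let $\wt{P}$ and $\Omega:=\Omega_Z$ be as in Notation \ref{N:P} for $\ov{X}$. Note that $\Omega\subset X^{\an}$.
Lemma \ref{L:P} gives the inclusion
\begin{equation}\label{Eq:in1}
\wt{P}\cap p^{-1}(\Omega)\subset\Omega\times\Omega.
\end{equation}
By the same lemma, the assumption that $c$ is non-expanding near $Z$ gives
\begin{equation}\label{Eq:in2}
C^{\an}\cap\wt{P}\cap(\Omega\times\Omega)\subset p^{-1}(Z^{\an}).
\end{equation}

Let $\cL$ be a bounded complex on $\ov{X}^{\an}\times\ov{X}^{\an}$ vanishing outside $\wt{P}$. The cohomology of $\cL$ on an open set, with or without
supports, depends only on the intersections of the open set and of the support with $\wt{P}$. Hence \eqref{Eq:in2} and \eqref{Eq:in1} yield a map
\[
\theta:H^0_{C^{\an}}(\Omega\times\Omega,\cL)\to H^0_{p^{-1}(Z^{\an})}(\Omega\times\Omega,\cL)=H^0_{Z^{\an}}(\Omega,p_*\cL),
\]
which is functorial in $\cL$.

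The complex $(\Dt_*K_{\ov{X}})^{\an}=\Dt_*K_{\ov{X}}^{\an}$ vanishes outside $\wt{P}$. So $\epsilon^{\an}$ factors through $\cM^{\an}\to\cM^{\an}_{\wt{P}}$, and we get a commutative diagram
\[
\begin{CD}
H^0_C(X\times X,\cM) @>{\epsilon}>> H^0_{\Fix(c)}(X,K_X)\\
@VVV @VVV\\
H^0_{C^{\an}}(\Omega\times\Omega,\cM^{\an}_{\wt{P}}) @>>> H^0_{\Fix(c)^{\an}}(\Omega,K_X^{\an})\\
@V{\theta}VV @VV{\theta}V\\
H^0_{Z^{\an}}(\Omega,p_*\cM^{\an}_{\wt{P}}) @>>> H^0_{Z^{\an}}(\Omega,K_X^{\an}).
\end{CD}
\]
The lower left group is zero by Proposition \ref{P:acyc}. Thus the right column annihilates $\cTr_c(u)$.

By a), the set $\Fix(c)\sm\beta$ is closed in $X$. It is disjoint from $Z$, so $\Fix(c)^{\an}\cap\Omega=\beta^{\an}$. By excision and \ref{E:ber} a), the lower
right group is $H^0_Z(X,K_X)=H^0(Z,K_Z)$. Under this identification, the right column is restriction to $\beta$ followed by push-forward along
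$\beta\subset Z$. So the push-forward of $\cTr_c(u)|_\beta$ to $H^0(Z,K_Z)$ is zero. Integrating over $Z$, we obtain $LT_\beta(u)=0$.
\end{Emp}

Theorem \ref{T:van} is proven, and with it Theorem \ref{T:main}.

\begin{thebibliography}{Va4}

\bibitem[AX]{AX}
M. Abboud and J. Xie, {\em Dynamical degrees of twisted rational maps}, arXiv:2608.09275.

\bibitem[AY]{AY}
T. Abe and H. Yu, {\em Open Lefschetz formula with coefficients for rigid spaces}, arXiv:2612.36460.

\bibitem[Be]{Be}
V. G. Berkovich, {\em \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993), 5--161.

\bibitem[DF]{DF}
N.-B. Dang and C. Favre, {\em Spectral interpretations of dynamical degrees and applications}, Ann. of Math. {\bf 194} (2021), 299--359.

\bibitem[dJ]{dJ}
A. J. de Jong, {\em Families of curves and alterations}, Ann. Inst. Fourier {\bf 47} (1997), 599--621.

\bibitem[FJ]{FJ}
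C. Favre and M. Jonsson, {\em Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. {\bf 40} (2007), 309--349.

\bibitem[Fu]{Fu}
K. Fujiwara, {\em Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. {\bf 127} (1997), 489--533.

\bibitem[Ful]{Ful}
W. Fulton, {\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GM]{GM}
M. Goresky and R. MacPherson, {\em Local contribution to the Lefschetz fixed point formula}, Invent. Math. {\bf 111} (1993), 1--33.

\bibitem[Hr]{Hr}
E. Hrushovski, {\em The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[Il]{Il}
L. Illusie, {\em Formule de Lefschetz}, SGA 5, Lecture Notes in Math. {\bf 589}, Springer, 1977, 73--137.

\bibitem[KS]{KS}
M. Kashiwara and P. Schapira, {\em Sheaves on manifolds}, Springer, 1990.

\bibitem[Mi]{Mi}
Y. Mieda, {\em Lefschetz trace formula for open adic spaces}, arXiv:1011.1720.

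\bibitem[Pi]{Pi}
R. Pink, {\em On the calculation of local terms in the Lefschetz--Verdier trace formula and its application to a conjecture of Deligne}, Ann. of Math. {\bf 135} (1992), 483--525.

\bibitem[Sh]{Sh}
K. V. Shuddhodan, {\em The (non-uniform) Hrushovski--Lang--Weil estimates}, arXiv:1901.02827.

\bibitem[SV]{SV}
K. V. Shuddhodan and Y. Varshavsky, {\em The Hrushovski--Lang--Weil estimates}, arXiv:2106.10682.

\bibitem[Va1]{Va1}
Y. Varshavsky, {\em A proof of a generalization of Deligne's conjecture}, Electron. Res. Announc. Amer. Math. Soc. {\bf 11} (2005), 78--88.

\bibitem[Va2]{Va2}
Y. Varshavsky, {\em Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. {\bf 17} (2007), 271--319.

\bibitem[Va3]{Va3}
Y. Varshavsky, {\em Intersection of a correspondence with a graph of Frobenius}, arXiv:1405.6381.

\bibitem[Va4]{Va4}
Y. Varshavsky, {\em Local terms for transversal intersections}, arXiv:2003.06815.

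\end{thebibliography}
\end{document}
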